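\documentclass{amsart}
\usepackage{amsthm,amssymb,enumerate,mathrsfs,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\ddot{\mathbb{C}}}
\newcommand{\cat}{\mathscr{C}}
\newcommand{\Cob}{\mathcal{C}ob}
\newcommand{\GrVect}{\mathcal{G}r\mathcal{V}ect}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Zr}{\mathsf{Z}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Pa}{\mathsf{P}}
\newcommand{\Pac}{\mathsf{P}^{\sqcup}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\Su}{\Sigma}
\newcommand{\qd}{\mathsf{d}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wb}{\overline}
\newcommand{\slt}{\mathfrak{sl}(2)}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sign}{\operatorname{sign}}
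\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\begin{document}
\title{Non semi-simple TQFTs by cutting cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanchet, Costantino, Geer and Patureau-Mirand showed that the non
semi-simple invariants of unrolled quantum $\slt$ extend to a monoidal
functor with values in finite dimensional graded vector spaces. We give a
short proof of their theorem, for the same functor and the same coherence
maps. We do not use skein modules. Instead we write the identity cylinder
of a surface as a finite sum of cobordisms which factor through spheres
with two marked points. Such a sphere is either zero or invertible. One
geometric sum decides which, and also gives its degree and its parity.
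Finite dimensionality and monoidality then follow together.
\end{abstract}

\maketitle

\section{Introduction}

Topological Quantum Field Theories entered $3$-dimensional topology with
Witten's interpretation of the Jones polynomial \cite{Wi} and the surgery
invariants of Reshetikhin and Turaev \cite{RT}. Two ways of passing from the
invariants to a functor soon appeared: Turaev's theory of modular categories
\cite{Tu}, and the universal construction of Blanchet, Habegger, Masbaum and
Vogel \cite{BHMV}. The latter turns any multiplicative invariant into a
functor. The work lies in showing that this functor is finite dimensional
and monoidal.

Costantino, Geer and Patureau-Mirand \cite{CGP} obtained surgery invariants
$\Zr$ from a non semi-simple category $\cat$ of modules over quantum $\slt$.
In \cite{BCGP}, Blanchet and these three authors applied the universal
construction to $\Zr$. They found that the resulting functor $\V$ is not
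monoidal, but is the degree zero part of a graded functor $\VV$ which is.
De~Renzi \cite{DR} generalized this to relative modular categories and to
extended TQFTs, and Geer and Young \cite{GY} gave conditions for finite
dimensionality in that setting. A parallel theory for finite modular
categories is developed in \cite{DGGPR}. These works control the state spaces
by reducing their vectors to skeins in a fixed $3$-manifold. The purpose of
this paper is to prove the main theorem of \cite{BCGP} without such a
reduction.

\subsection{The difficulties}
A proof has to deal with the following three points.
\begin{enumerate}[\;(D1)]
\item The space $\V(\Su)$ is spanned by all decorated manifolds bounding
  $\Su$, and $\cat$ has infinitely many simple objects.
\item Monoidality requires cutting manifolds along spheres. The total color
  crossing a sphere has degree zero, and in this degree $\cat$ is not
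  semi-simple.
\item The invariant $\Zr$ is only defined for admissible manifolds. For
  this reason its local relations cannot be applied in the cylinder of an
  arbitrary surface.
\end{enumerate}
The proof in \cite{BCGP} shows that the skein module of any connected
bounding manifold surjects onto $\V(\Su)$. It bounds the skein modules of
handlebodies using the classification of indecomposable projective modules
and estimates on their weights. It then studies connected sums of
handlebodies and separates their contributions by a multigrading. None of
these steps is needed below.

\subsection{Main result}
We prove the following statement, which combines Theorem~1.1, Corollary~5.5
and Remark~5.8 of \cite{BCGP}. The condition on $r$ is the standing
assumption of that paper, under which $\Zr$ is defined. The category $\Cob$,
the spheres $\hS_k$ and the pants are recalled in Section~\ref{S:universal}.

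\begin{theo}\label{T:main}
Let $r\geq2$ be an integer not divisible by $4$. For every decorated surface
$\Su$ the graded vector space
$$\VV(\Su)=\bigoplus_{m\in\Z}\VV^m(\Su),\qquad
  \VV^m(\Su)=\V(\Su\sqcup\hS_{-m}),$$
is finite dimensional. The pants make $\VV:\Cob\to\GrVect$ a monoidal
functor, and $\VV^0$ is naturally isomorphic to $\V$. The functor $\VV$ is
symmetric for the braiding $x\otimes y\mapsto(-1)^{(r-1)mn}y\otimes x$, where
$m$ and $n$ are the degrees of $x$ and $y$.
\end{theo}

We take from the literature the objects which occur in this statement, namely
the invariant $\Zr$ and the category $\Cob$, and the basic facts about $\cat$
listed in Subsection~\ref{SS:cat}. No property of $\V$ is assumed.

\subsection{Overcoming the difficulties}
We work in the category $\Q$ of linear combinations of cobordisms, modulo
those that $\Zr$ cannot detect. In $\Q$ we decompose surfaces rather than
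vectors.

For (D1), we cut a surface along a curve of non-integral degree. The surgery
formula writes the identity of the surface as a sum of $r$ morphisms which
factor through surfaces of smaller genus. Finite dimensionality thus comes
from the finiteness of the Kirby color.

For (D2), we keep one point of non-integral degree aside. On a sphere the
remaining points then fuse into simple modules, which leaves spheres with two
points. The union of such a sphere with its dual is a retract of the empty
surface, so the sphere is zero or invertible. Everything else we need about
it is read from the invariant of $S^2\times S^1$ with two parallel circles.

For (D3), we observe that every vector comes from the same surface with two
more marked points on each component. This gives surjectivity of the
coherence maps, and their injectivity is formal.

\subsection{Relation with earlier work}
The local relations of Subsection~\ref{SS:local} and the formula of the
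Appendix are due to \cite[Sections 4.1--4.3 and Lemma A.4]{BCGP}. We prove the
cases we need, essentially by the original arguments. The equivalence
relation defining $\Q$, the degree cylinders and the idea of cutting a doubled
pair of pants along a sphere also come from \cite{BCGP}, and \eqref{E:trace} is
a case of the formula computed there for $\Su\times S^1$. Spheres with generic
colors are used in \cite{DR}, as are domination arguments for the categories
assigned to circles. The word domination is Turaev's \cite{Tu}.

That a finite decomposition of the cylinder makes a universal construction
monoidal is a familiar principle, often called neck cutting; see for
instance \cite{Kh}. Our handle cobordisms are the usual gluing cobordisms of a
modular functor, see \cite{HR}. In \cite{BCGP2} surfaces are split along
curves in order to describe $\VV(\Su)$ once the TQFT is known. The
contribution of the present paper is the argument of
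Subsections~\ref{SS:handles}--\ref{SS:domination} and
Section~\ref{S:monoidal}, which obtains the TQFT itself from this splitting.

\subsection{Structure of the paper}
Sections~\ref{S:invariants} and~\ref{S:universal} fix the definitions.
Section~\ref{S:properties} decomposes surfaces into spheres, and
Section~\ref{S:monoidal} deduces Theorem~\ref{T:main}. The Appendix, which
depends only on Section~\ref{S:invariants}, contains the one computation
involving the $R$-matrix.

\section{Invariants of graphs and of closed $3$-manifolds}\label{S:invariants}

This section lists what we assume about $\cat$ and $\Zr$. We also record
the sum \eqref{E:sum} and a way of choosing surgery presentations away from a
given ball.

\subsection{The category $\cat$}\label{SS:cat}
Fix $r\geq2$ not divisible by $4$. Put $r'=r$ if $r$ is odd and $r'=r/2$
otherwise, and write
\begin{gather*}
q^x=e^{i\pi x/r},\qquad \{x\}=q^x-q^{-x},\qquad \ve=(-1)^{r-1}=q^{2r'},\\
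H_r=\{1-r,3-r,\ldots,r-1\},\qquad \Cp=(\C\setminus\Z)\cup r\Z.
\end{gather*}
An element of $\C/2\Z$ is \emph{integral} if it lies in $\Z/2\Z$.

Let $\cat$ be the ribbon category of finite dimensional weight modules over
the unrolled quantum group $\wb U{}_q^H\slt$. The weights are the eigenvalues
of the generator $\sH$, and the generators $\sE$ and $\sF$ shift them by $2$
and $-2$. A module is \emph{homogeneous of degree} $g\in\C/2\Z$ if all its
weights lie in the class $g$. We use the following facts, for which see
\cite[Sections 2, 3 and 5]{CGP3}, \cite{GPT} and \cite[Section 2.2]{CGP}.
\begin{enumerate}[\;(F1)]
\item The braiding $c$ is the operator
  $R=q^{\sH\otimes\sH/2}\sum_{n=0}^{r-1}\kappa_n\,\sE^n\otimes\sF^n$
  followed by the flip. Here the $\kappa_n$ are scalars, $\kappa_0=1$ and
  $\kappa_1=\{1\}\neq0$.
\item For $a\in\Cp$ the simple module $V_a$ of highest weight $a+r-1$ is
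  projective of dimension $r$, and $V_a^*\cong V_{-a}$. Every module of
  non-integral degree is a direct sum of modules $V_a$. For $k\in\Z$ there is
  a one dimensional module $\sigma^k$ of weight $2r'k$, and
  $V_a\otimes\sigma^k\cong V_{a+2r'k}$.
\item Let $F$ be the Reshetikhin--Turaev functor of $\cat$. Colored ribbon
  graphs in $S^3$ having an edge with projective color have an invariant
  $F'$. It is computed by cutting any such edge, applying $F$, and taking the
  modified trace. The modified trace of $\Id_{V_a}$ is
  $\qd(a)=\ve r\{a\}/\{ra\}\neq0$, understood as a limit if $a\in r\Z$.
\item Adding a $0$-framed meridian colored by $V_a$, with linking number $1$,
  to an edge colored by $V_\gamma$ multiplies $F'$ by
  $\ve r\,q^{a\gamma}/\qd(\gamma)$.
\end{enumerate}

For $\beta\in\C\setminus\Z$ the \emph{Kirby color}
$\Omega_\beta=\sum_{h\in H_r}\qd(\beta+h)V_{\beta+h}$ has degree $\beta$
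modulo $2\Z$. Let $a,b\in\Cp$ with $a-b\in2\Z$. Let $O_\beta(a,b)$ be the
$0$-framed link formed by an unknot colored by $\Omega_\beta$ and two of its
meridians, colored by $V_a$ and $V_b$, with linking numbers $1$ and $-1$.
By (F4),
\begin{equation}\label{E:sum}
F'(O_\beta(a,b))=r^2\sum_{h\in H_r}q^{(a-b)(\beta+h)}=
\begin{cases}
r^3\ve^kq^{2r'k\beta}&\text{if }a-b=2r'k,\ k\in\Z,\\
0&\text{if }a-b\notin2r'\Z.
\end{cases}
\end{equation}
Indeed the ratio $q^{2(a-b)}$ of this geometric sum is an $r$th root of
unity, equal to $1$ exactly when $a-b\in2r'\Z$.

\subsection{The invariant $\Zr$}
Consider a compact connected oriented $3$-manifold $M$, a ribbon graph
$T\subset M$ with homogeneous colors, a class
$\omega\in H^1(M\setminus T;\C/2\Z)$ and an integer $n$ called the
\emph{weight}. We require that the value of $\omega$ on the meridian of each
edge be the degree of its color. These data are \emph{admissible} if $\omega$
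takes a non-integral value or if $T$ has a \emph{projective edge}, that is,
an edge with projective color.

Throughout the paper we put $\alpha=1/2$, so that $V_\alpha$ has non-integral
degree. If $P$ is projective, the evaluation
$V_\alpha^*\otimes V_\alpha\otimes P\to P$ has a section. To
\emph{stabilize} an edge colored by $P$ is to replace a segment of it by two
coupons, colored by the section and by the evaluation, joined by three
strands. Here and whenever a graph is modified in a ball, $\omega$ is kept
outside the ball, and the colors determine it inside.

Let $M$ be closed. A surgery presentation $L\cup T\subset S^3$ is
\emph{computable} if $\omega$ is non-integral on the meridian of every
component of $L$, and if $T$ has a projective edge in case $L=\emptyset$. Each
component of $L$ is then given a Kirby color whose degree is the value of
$\omega$ on its meridian. Let $|L|$ be the number of components of $L$ and
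$\sign(L)$ the signature of its linking matrix. The following is the main
result of \cite{CGP}, in the normalization of \cite[Section 2.3]{BCGP}.

\begin{theo}\label{T:CGP}
Put $\lambda=\sqrt{r'}/r^2$ and $\eta=1/(r\sqrt{r'})$. There is a constant
$\delta\neq0$ such that
\begin{equation}\label{E:Z}
\Zr(M,T,\omega,n)=\eta\,\lambda^{|L|}\,\delta^{\,n-\sign(L)}F'(L\cup T)
\end{equation}
is independent of the computable presentation and of the choice of Kirby
colors. A computable presentation exists if $\omega$ takes a non-integral
value. For the remaining admissible manifolds $\Zr$ is defined by first
stabilizing a projective edge, and it does not depend on the stabilization.
\end{theo}

The invariant is extended multiplicatively to closed manifolds whose
components are all admissible. Note that $\eta\lambda r^3=1$.

\begin{lemma}\label{L:presentation}
Let $(M,T,\omega,n)$ be closed, connected and admissible.
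\begin{enumerate}
\item Stabilizing a projective edge does not change $\Zr$.
\item Let $B\subset M$ be a ball, and suppose that some edge of non-integral
  degree is not contained in $B$. Then there is a computable presentation in
  which $B$ is a ball of $S^3\setminus L$. It can be chosen using only the
  data outside $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\omega$ has only integral values this is the definition. Otherwise
a computable presentation remains computable, with the same value of $F'$.

(2) Start with any presentation in which $L$ misses $B$. If $\omega$ is
integral on the meridian of a component $L_i$, slide the given edge over $L_i$,
staying outside $B$. This changes the value on that meridian by plus or minus
the degree of the edge, and leaves the values on the other meridians of $L$
unchanged.
\end{proof}

\section{The universal construction}\label{S:universal}

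We recall from \cite{BCGP} the category $\Cob$, the functor $\V$ and the
cobordisms which enter Theorem~\ref{T:main}. We also introduce the linear
category $\Q$ in which the proof takes place.

\subsection{Decorated surfaces and cobordisms}
A \emph{decorated surface} is a closed oriented surface $\Su$ with ordered
components, equipped with
\begin{itemize}
\item one base point on each component;
\item finitely many signed framed points with homogeneous colors;
\item a class $\omega$ in the first $\C/2\Z$-cohomology group of the
  complement of the colored points, compatible with their degrees;
\item a Lagrangian subspace of $H_1(\Su;\R)$.
\end{itemize}
A \emph{cobordism} between two such surfaces is an oriented cobordism $M$
with data $(T,\omega,n)$ as above which extend the colored points and the
classes of the boundary. Its class $\omega$ is taken relative to the base
points. Every component of $M$ which misses the incoming boundary must be
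admissible.

To compose two cobordisms one glues manifolds, graphs and classes, and
forgets the intermediate base points. The weight of the composite is
$n_1+n_2-\mu(\Lambda_-,\Lambda,\Lambda_+)$. Here $\Lambda$ is the Lagrangian
of the middle surface, and $\Lambda_-$, $\Lambda_+$ are those of the source and
the target, transported to the middle surface by the two cobordisms. The
Maslov index $\mu$ is the signature of the form $(v,w)\mapsto v_0\cdot w$ on
$\Lambda_+\cap(\Lambda_-+\Lambda)$, where $v_0\in\Lambda$ and
$v-v_0\in\Lambda_-$. Diffeomorphism classes of cobordisms form a symmetric
monoidal category $\Cob$, with product $\sqcup$ and symmetry $\tau$.

The \emph{mirror} $\wb M:Y\to X$ of a cobordism $M:X\to Y$ without coupons is
obtained by reversing the orientations of $M$ and of the edges, and keeping
$\omega$. We use it only when the admissibility condition is preserved. The
class of a double $\wb M\circ M$ is the pull-back of $\omega$ by the folding
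map, so it vanishes on the double of any arc. A \emph{product cobordism} is a
cylinder with vertical strands and with arbitrary framings, class, weight and
Lagrangians. It is invertible, since up to weight its mirror is an inverse.

\subsection{The functor $\V$ and the category $\Q$}
The space $\V(\Su)$ is the span of the cobordisms $\emptyset\to\Su$, modulo the
vectors $v$ such that $\Zr(N\circ v)=0$ for all $N:\Su\to\emptyset$.
Cobordisms act on these spaces by composition.

A \emph{closure} of a linear combination $f$ of cobordisms $X\to Y$ is an
expression $N\circ(f\sqcup\Id_W)\circ N'$, where $W$ is a decorated surface
and $N':\emptyset\to X\sqcup W$, $N:Y\sqcup W\to\emptyset$ are cobordisms. Call
$f$ \emph{negligible} if $\Zr$ vanishes on all its closures. This property is
preserved by composition and by disjoint union with any cobordism. Hence
linear combinations of cobordisms modulo negligible ones form a $\C$-linear
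symmetric monoidal category $\Q$. Every closure of $v:\emptyset\to\Su$ can be
written $N\circ v$, so
$$\V(\Su)=\Hom_\Q(\emptyset,\Su),\qquad \End_\Q(\emptyset)=\C,$$
where a closed manifold is identified with its invariant. In particular $\V$
and $\VV$ are linear functors on $\Q$. From now on, equalities and
isomorphisms are meant in $\Q$. Changing the weight of a cobordism multiplies
it by a power of $\delta$.

\subsection{Degree cylinders}
For $\beta\in\C$, let $\Id^\beta_\Su$ be the identity cylinder of $\Su$ with
its relative class changed so as to take the value $\beta$ on the vertical arc
over each base point. These arcs are oriented like the strands over positive
points. Clearly $\Id^\beta_\Su\circ\Id^{\beta'}_\Su=\Id^{\beta+\beta'}_\Su$ and
$\Id^\beta_{X\sqcup Y}=\Id^\beta_X\sqcup\Id^\beta_Y$. For every $M:X\to Y$ we
also have
\begin{equation}\label{E:natural}
\Id^\beta_Y\circ M=M\circ\Id^\beta_X,
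\end{equation}
because the two classes differ by the coboundary of a constant function on
the base points, which is zero.

\subsection{The spheres $\hS_k$ and the pants}
Let $\hS_k$ be the sphere with the points $(V_0,+)$, $(\sigma^k,+)$,
$(V_0,-)$. Points and edges colored by $\sigma^0$ are omitted. The
\emph{pants} $\Pa_{k,l}:\hS_k\sqcup\hS_l\to\hS_{k+l}$ is a ball with two holes
placed side by side, of weight $0$, containing the following planar graph. An
arc joins the last point of $\hS_k$ to the first point of $\hS_l$. The other two
$V_0$-strands run to the outer sphere. The $\sigma$-strands merge in a coupon
colored by the identity $\sigma^k\otimes\sigma^l\to\sigma^{k+l}$. The base
points are the south poles, and $\omega$ vanishes on the paths which join them
below the graph.

Let $u_0:\emptyset\to\hS_0$ be a ball containing a planar arc colored by
$V_0$. The coherence maps of Theorem~\ref{T:main} are the map
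$\C\to\VV(\emptyset)$, $1\mapsto u_0$, and the maps
$\Pac_{X,Y}:\VV(X)\otimes\VV(Y)\to\VV(X\sqcup Y)$ given for $x\in\VV^m(X)$ and
$y\in\VV^n(Y)$ by
\begin{equation}\label{E:Pac}
\Pac_{X,Y}(x\otimes y)=(\Id_{X\sqcup Y}\sqcup\Pa_{-m,-n})\circ
(\Id_X\sqcup\tau\sqcup\Id_{\hS_{-n}})\circ(x\sqcup y).
\end{equation}

\section{Properties of the category $\Q$}\label{S:properties}

Subsection~\ref{SS:local} turns the surgery formula into three relations in
$\Q$. In Subsection~\ref{SS:handles} we use them to cut surfaces along curves.
Subsection~\ref{SS:spheres} treats spheres with two points and shows that the
pants are isomorphisms. The main result is Theorem~\ref{T:domination}, which
is stated in the following terms.

\begin{defi}
An object $X$ of $\Q$ is \emph{dominated} by a family of objects if $\Id_X$ is
a finite sum of morphisms, each of which factors through a member of the
family.
\end{defi}

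Domination is transitive and compatible with disjoint union. Zero objects
may be removed from a dominating family.

\subsection{Skein relations, $1$-surgery and $2$-surgery}\label{SS:local}

\begin{lemma}[Skein relations]\label{L:skein}
Let $M_i$ be cobordisms which differ only by their graphs $T_i$ inside a ball
$B$. Suppose that the component containing $B$ has a projective edge which is
not contained in $B$. If $\sum_it_iF(T_i\cap B)=0$ for some scalars $t_i$, then
$\sum_it_iM_i=0$.
\end{lemma}
\begin{proof}
Take a closure and stabilize the given edge outside $B$. By
Lemma~\ref{L:presentation}, the components containing $B$ have computable
presentations which agree outside $B$ and whose surgery link misses $B$. Now
compute $F'$ by cutting an edge outside $B$.
\end{proof}

\begin{lemma}[$1$-surgery]\label{L:cut}
Let $S$ be a sphere in the interior of a cobordism $M$ which meets the graph
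transversally in exactly two points, both colored by $V_b$, with opposite
signs. Cut $M$ along $S$ and glue in two balls which contain unknotted arcs
and are mirrors of each other. The resulting cobordism $M'$, taken with the
same weight, satisfies $M'=\eta\,\qd(b)\,M$.
\end{lemma}
\begin{proof}
The cut does not change the kernel of $H_1(\partial M;\R)\to H_1(M;\R)$, so
corresponding closures of $M$ and $M'$ have equal weights. It is therefore
enough to compare $\Zr(M)$ and $\Zr(M')$ when $M$ is closed and connected.
Stabilize a $V_b$-strand on each side of $S$, so that
Lemma~\ref{L:presentation}(2) applies to each component of $M'$.

Suppose that $S$ separates. Choose computable presentations of the two
components of $M'$ whose surgery links miss the new balls. Their connected sum
along these balls is a computable presentation of $M$. Since $V_b$ is simple,
its invariant $F'$ is the product of those of the two summands divided by
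$\qd(b)$. Formula~\eqref{E:Z} has one more factor $\eta$ for $M'$ than for
$M$, and the claim follows.

Suppose that $S$ does not separate. Choose a knot $\gamma\subset M\setminus T$
which crosses $S$ once. After adding to it, if necessary, a meridian of an edge
colored by $V_\alpha$, we may assume that $\omega(\gamma)$ is non-integral. A
regular neighborhood of $S\cup\gamma$ is a punctured $S^2\times S^1$. It is
presented by a ball $B$ containing two antiparallel $V_b$-strands encircled by
a $0$-framed unknot $O$, and $\gamma$ is a meridian of $O$. To obtain $M'$ one
replaces this piece by the ball $B$ containing a cap and a cup.

Take a computable presentation $L$ of $M'$ which misses $B$. Then $L\cup O$ is
a computable presentation of $M$ with the same signature. By
Lemma~\ref{L:encircle},
\[\Zr(M)=\lambda r^3\qd(b)^{-1}\Zr(M')=(\eta\,\qd(b))^{-1}\Zr(M').\qedhere\]
\end{proof}

\begin{lemma}[$2$-surgery]\label{L:surgery}
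Suppose that the graph of $M$ contains a knot $K$ colored by $\Omega_\beta$,
and that $\omega$ vanishes on the parallel of $K$. Let $M_K$ be the cobordism
obtained by surgery on $K$, with the induced class and any weight. Then $M_K$
is a non-zero multiple of $M$.
\end{lemma}
\begin{proof}
Let $\Theta$ be the boundary of a tubular neighborhood $J$ of $K$, with
meridian $m$, parallel $\ell$ and Lagrangian $\R m$. Let $J'$ be the solid torus
which replaces $J$. View both as cobordisms $\emptyset\to\Theta$ of weight $0$.
Up to weights, $M$ and $M_K$ are obtained by gluing the same cobordism to $J$
and to $J'$. So it suffices to show that
$\Zr(N\circ J')=\lambda\Zr(N\circ J)$ for every connected
$N:\Theta\to\emptyset$.

If $L$ is a computable presentation of $N\circ J$, then $L\cup K$ is one of
$N\circ J'$, and the two colored graphs in $S^3$ are the same. By \eqref{E:Z}
it remains to check that the weight and the signature change by the same
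amount, that is,
$$-\mu(\R\ell,\R m,\Lambda)=\sign(L\cup K)-\sign(L),$$
where $\Lambda$ is the kernel of $H_1(\Theta;\R)\to H_1(N;\R)$. This is a case
of Wall's formula, which can be checked directly. Write the linking matrix of
$L\cup K$ as $\left(\begin{smallmatrix}A&x\\x^T&s\end{smallmatrix}\right)$. If
$x=Ay$ for a real vector $y$, put $t=s-y^TAy$. Then $\Lambda=\R(\ell-tm)$ and,
as $m\cdot\ell=1$, both sides equal the sign of $t$. Otherwise
$\Lambda=\R m$ and both sides vanish.
\end{proof}

\subsection{Cutting a surface along a curve}\label{SS:handles}
Let $\gamma$ be an oriented simple closed curve in a decorated surface $\Su$,
missing its colored points and base points. Let $b\in\Cp$ be such that $V_b$
has degree $\omega(\gamma)$. Attach a $2$-handle to $\Su\times[0,1]$ along
$\gamma\times\{0\}$. Give its cocore the color $V_b$, the product framing, and
the orientation for which $\gamma$ is its meridian. The complement of the graph
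retracts onto the complement of the colored points of $\Su$, so $\omega$
extends to it. We obtain a cobordism
$$h_b:\Su_b\to\Su,$$
where $\Su_b$ is $\Su$ compressed along $\gamma$, with two new points $(V_b,+)$
and $(V_b,-)$. The remaining data are the base points, order and Lagrangian of
$\Su_b$, the lift of $\omega$ to a relative class, and the weight. We choose
them arbitrarily, but independently of $b$.

\begin{prop}\label{P:handles}
\begin{enumerate}
\item The morphism $h_b$ has a left inverse.
\item If $\omega(\gamma)$ is the class of $\beta\in\C\setminus\Z$, then $\Su$
  is dominated by the surfaces $\Su_b$ with $b\in\beta+H_r$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The core of the handle extends to a disc bounded by $\gamma\times\{1\}$.
In $\wb h_b\circ h_b$ this disc doubles to a sphere, which meets the graph in
two $V_b$-colored points of opposite signs. Cutting along this sphere as in
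Lemma~\ref{L:cut} leaves a product cobordism. Hence $\wb h_b\circ h_b$ is
invertible.

(2) In $h_b\circ\wb h_b$ the two handles form a solid torus, whose core $K$ is
the double of the cocore. The complement of this solid torus is
$\Su\times[-1,1]$ minus a neighborhood of $\gamma\times\{0\}$, and the parallel
of $K$ is a meridian of $\gamma\times\{0\}$. Thus surgery on $K$ gives a product
cobordism. The parallel of $K$ is the double of an arc, so $\omega$ vanishes on
it. In the sum
$$\sum_{b\in\beta+H_r}\qd(b)\,h_b\circ\wb h_b$$
the knot $K$ is colored by $\Omega_\beta$. By Lemma~\ref{L:surgery} this sum
is invertible, and composing with its inverse proves the claim.
\end{proof}

\subsection{Spheres with two points}\label{SS:spheres}
An object $X$ of $\Q$ is \emph{invertible} if $X\sqcup X'\cong\emptyset$ for
some $X'$. In that case $-\sqcup X$ is an equivalence, so $\End_\Q(X)=\C$.
Consequently a retract of $X$ is either zero or isomorphic to $X$, and a left
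invertible morphism between invertible objects is an isomorphism.

\begin{defi}
A \emph{line of degree} $k\in\Z$ is an invertible object $X$ such that
$\Id^\beta_X=q^{2r'k\beta}\Id_X$ for all $\beta\in\C\setminus\Z$.
\end{defi}

The empty surface is a line of degree $0$, and degrees add under disjoint
union. By \eqref{E:natural}, every morphism between lines of different
degrees is zero.

For $a,b\in\Cp$ with $a-b\in2\Z$, let $S(a,b)$ be a sphere with the two points
$(V_a,+)$ and $(V_b,-)$. Any two such spheres are isomorphic through a product
cobordism. Let $u_b:\emptyset\to S(b,b)$ be a ball containing a planar arc.

\begin{prop}\label{P:spheres}
\begin{enumerate}
\item The morphism $u_b$ is an isomorphism.
\item If $a-b\notin2r'\Z$, then $S(a,b)$ is a zero object.
\item If $a-b=2r'k$ with $k\in\Z$, then $S(a,b)$ is a line of degree $k$, and
  the symmetry of $S(a,b)\sqcup S(a,b)$ is the scalar $\ve^k$.
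\end{enumerate}
\end{prop}
\begin{proof}
The composite $\wb u_b\circ u_b$ is $S^3$ with an unknot, and equals
$\eta\,\qd(b)$. Lemma~\ref{L:cut} gives
$u_b\circ\wb u_b=\eta\,\qd(b)\Id$. This proves (1).

Put $X=S(a,b)$. Its cylinder is admissible, so it can be bent into an
evaluation and a coevaluation. Thus $X$ has a dual $X^*\cong S(b,a)$. Apply
Proposition~\ref{P:handles}(1) to a circle separating the two points of
$S(a,a)$. It shows that $X\sqcup X^*$ is a retract of $S(a,a)\cong\emptyset$.
Hence $X\sqcup X^*$ is isomorphic to $\emptyset$ or is zero. In the second case
$X$ is zero, being a retract of $X\sqcup X^*\sqcup X$. So $X$ is invertible or
zero.

Let $\beta\in\C\setminus\Z$. The categorical trace of the automorphism
$\Id^\beta_X$ is $S^2\times S^1$ with two parallel circles. It has the computable
presentation $O_\beta(a,b)$. Since $\eta\lambda r^3=1$,
Equation~\eqref{E:sum} gives
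\begin{equation}\label{E:trace}
\tr(\Id_X^\beta)=
\begin{cases}
\ve^kq^{2r'k\beta}&\text{if }a-b=2r'k,\\
0&\text{if }a-b\notin2r'\Z.
\end{cases}
\end{equation}

If $X$ is zero, this trace vanishes. Suppose that $X$ is invertible. Then
$\tau_{X,X}$ is a scalar $s$, and taking a partial trace gives
$s\cdot\tr(\Id_X)=1$. Also $\Id^\beta_X=\chi(\beta)\Id_X$ for a homomorphism
$\chi:\C\to\C^*$. Therefore $\tr(\Id^\beta_X)=\chi(\beta)/s\neq0$. Comparing
with \eqref{E:trace}, we see that $X$ is invertible exactly when $a-b=2r'k$ for
some $k\in\Z$. In that case, taking $\beta=1/3$,
$$s=\tr(\Id_X^{2\beta})\big/\tr(\Id_X^{\beta})^2=\ve^k.$$
Now \eqref{E:trace} says that $\chi(\beta)=q^{2r'k\beta}$ for every
$\beta\in\C\setminus\Z$.
\end{proof}

\begin{cor}\label{C:pants}
The sphere $\hS_k$ is a line of degree $k$. The pants are isomorphisms, and
\begin{gather}
\Pa_{k+l,m}\circ(\Pa_{k,l}\sqcup\Id)=\Pa_{k,l+m}\circ(\Id\sqcup\Pa_{l,m}),
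  \label{E:assoc}\\
\Pa_{0,k}\circ(u_0\sqcup\Id)=\Id_{\hS_k}=\Pa_{k,0}\circ(\Id\sqcup u_0),
  \label{E:unit}\\
\Pa_{l,k}\circ\tau=\ve^{kl}\,\Pa_{k,l}.\label{E:sym}
\end{gather}
\end{cor}
\begin{proof}
By Lemma~\ref{L:skein}, a cylinder over a sphere which contains a
$V_0$-strand and merges some other strands in an invertible coupon is an
isomorphism. The coupon $V_0\otimes\sigma^k\cong V_{2r'k}$ thus gives
$\hS_k\cong S(2r'k,0)$, which proves the first claim.

Consider the sphere with points $(V_0,+),(\sigma^k,+),(\sigma^l,+),(V_0,-)$,
and a circle separating the first two from the last two. The pants
$\Pa_{k,l}$ is the corresponding cobordism $h_0$, followed by the cylinder which
merges $\sigma^k$ and $\sigma^l$. By Proposition~\ref{P:handles}(1) it has a
left inverse. Its source and target are invertible, so it is an isomorphism.

In \eqref{E:assoc} and \eqref{E:unit} the cobordisms compared have the same
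manifold and class. Their planar graphs differ only by identity coupons on the
$\sigma$-strands, so Lemma~\ref{L:skein} applies.

Finally $\Pa_{l,k}\circ\tau=s(k,l)\Pa_{k,l}$ for some $s(k,l)\in\C^*$, since
both morphisms are isomorphisms between the same invertible objects. By
\eqref{E:assoc}, the naturality of $\tau$ and the hexagon identities, $s$ is
multiplicative in each variable. Proposition~\ref{P:spheres}(3) gives
$s(1,1)=\ve$, and \eqref{E:sym} follows.
\end{proof}

\subsection{Domination by spheres}\label{SS:domination}

\begin{theo}\label{T:domination}
If every component of $\Su$ has a point with projective color, then $\Su$ is
dominated by the spheres $\hS_k$, $k\in\Z$.
\end{theo}
\begin{proof}
By Corollary~\ref{C:pants} and Proposition~\ref{P:spheres}(1), any disjoint
union of spheres $\hS_k$, including the empty one, is isomorphic to a single
such sphere. So we may assume that $\Su$ is connected. We first show that $\Su$
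is dominated by the lines $S_k=S(\alpha+2r'k,\alpha)$.

Stabilize a projective strand of the cylinder of $\Su$ and cut at a level
between the two coupons. By Lemma~\ref{L:skein}, this factors $\Id_\Su$ through
a connected surface with a point $p=(V_\alpha,-)$. We may therefore assume
that $\Su$ has such a point.

If $\Su$ has positive genus, choose a non-separating curve $\gamma$. Pushing
$\gamma$ across $p$ changes $\omega(\gamma)$ by a non-integral amount, so we can
arrange that $\omega(\gamma)$ is non-integral. By
Proposition~\ref{P:handles}(2), $\Su$ is dominated by connected surfaces of
smaller genus which still contain $p$. By induction we may assume that $\Su$ is
a sphere.

Choose a disc containing all the colored points except $p$. Let $U$ be the
tensor product of their colors, dualized at the negative points. The signed
degrees of all the points of $\Su$ add up to zero, so $U$ has the degree of
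$V_\alpha$. By (F2), $\Id_U$ is a finite sum of morphisms factoring through
modules $V_a$ with $a\in\alpha+2\Z$. Insert this sum in the cylinder over the
disc, by Lemma~\ref{L:skein}, and cut at the middle level. This shows that
$\Su$ is dominated by the spheres $S(a,\alpha)$. By
Proposition~\ref{P:spheres}, the non-zero ones among them are the $S_k$.

It remains to see that $S_k\cong\hS_k$. We have just shown that $\hS_k$ is
dominated by the $S_j$. For $j\neq k$ these lines have a different degree from
$\hS_k$, so only $S_k$ contributes. Hence some composite
$\hS_k\to S_k\to\hS_k$ is a non-zero scalar, and $\hS_k\cong S_k$.
\end{proof}

\section{The monoidal TQFT}\label{S:monoidal}

We first compare an arbitrary surface with one to which
Theorem~\ref{T:domination} applies. After that, the proof of the main theorem
is linear algebra.

\subsection{Adding two points}
Given a decorated surface $Y$, let $Y^+$ be obtained by adding two points
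$(V_\alpha,+)$ and $(V_\alpha,-)$ in a small disc of each component. Let
$\pi:Y^+\to Y$ be the identity cylinder of $Y$ in which each new pair of points
is joined by a small unknotted arc.

\begin{lemma}\label{L:cover}
For every decorated surface $W$, the map
$\V(\Id_W\sqcup\pi):\V(W\sqcup Y^+)\to\V(W\sqcup Y)$ is surjective.
\end{lemma}
\begin{proof}
Let $M:\emptyset\to W\sqcup Y$ be a cobordism. All its components are
admissible. So a component without projective edges contains a framed knot on
which $\omega$ is non-integral. Do surgery on this knot. Then $M$ is recovered
by surgery on the dual knot $K$, and $\omega$ is non-integral on the meridian of
$K$ and zero on its parallel. By Lemma~\ref{L:surgery}, $M$ is a multiple of
the surgered cobordism with a Kirby color on $K$.

We may thus assume that each component of $M$ has a projective edge and,
after stabilization, an edge colored by $V_\alpha$. For each component of $Y$,
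drag a short piece of such an edge by an isotopy into a collar of that
component. The collar of $Y$ is now a copy of $\pi$. Hence
$M=(\Id_W\sqcup\pi)\circ M^+$, where $M^+:\emptyset\to W\sqcup Y^+$ is the
complement of the collar. The components of $M^+$ are admissible, since they
contain edges colored by $V_\alpha$.
\end{proof}

\subsection{Finite dimensionality and monoidality}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The isomorphism $u_0$ gives a natural isomorphism $\V\cong\VV^0$. For
$m\neq0$ the line $\hS_{-m}$ has non-zero degree, so
$\VV(\emptyset)=\C u_0$. By \eqref{E:Pac}, the maps $\Pac_{X,Y}$ preserve
degrees and are natural for morphisms of $\Q$. Equations \eqref{E:assoc},
\eqref{E:unit} and \eqref{E:sym} say that they are associative, unital, and
symmetric with the sign $\ve^{mn}$. It remains to prove the following for every
decorated surface $Y$:
\begin{itemize}
\item[$(*)$] $\VV(Y)$ is finite dimensional, and $\Pac_{X,Y}$ is bijective for
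  all $X$.
\end{itemize}

\emph{Step 1: $Y=\hS_k$.} The surface $\hS_k\sqcup\hS_{-n}$ is a line of
degree $k-n$, and it is isomorphic to $\emptyset$ if $n=k$. So $\VV(\hS_k)$ is
one dimensional, spanned by an isomorphism
$y:\emptyset\to\hS_k\sqcup\hS_{-k}$. On $\VV^m(X)$, the map
$x\mapsto\Pac_{X,Y}(x\otimes y)$ is composition with a morphism
$$X\sqcup\hS_{-m}\longrightarrow X\sqcup\hS_k\sqcup\hS_{-m-k}$$
built from the isomorphisms $y$, $\tau$ and $\Pa_{-m,-k}$. It is therefore
bijective onto $\VV^{m+k}(X\sqcup\hS_k)$.

\emph{Step 2: $Y$ is dominated by the $\hS_k$.} Write
$\Id_Y=\sum_ig_i\circ f_i$ with $f_i:Y\to\hS_{k_i}$ and $g_i:\hS_{k_i}\to Y$. By
Step~1, the identity of $\VV(Y)$ is a finite sum of maps of rank at most one.
By naturality,
$$\sum_i\big(\Id\otimes\VV(g_i)\big)\circ\big(\Pac_{X,\hS_{k_i}}\big)^{-1}
  \circ\VV(\Id_X\sqcup f_i)$$
is inverse to $\Pac_{X,Y}$.

\emph{Step 3: $Y$ is arbitrary.} By Theorem~\ref{T:domination} and Step~2,
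$(*)$ holds for $Y^+$. By Lemma~\ref{L:cover}, the maps $\VV(\pi)$ and
$\VV(\Id_X\sqcup\pi)$ are surjective. So $\VV(Y)$ is finite dimensional, and
the equality
$$\Pac_{X,Y}\circ\big(\Id\otimes\VV(\pi)\big)
  =\VV(\Id_X\sqcup\pi)\circ\Pac_{X,Y^+}$$
shows that $\Pac_{X,Y}$ is surjective.

For injectivity, we claim that the maps $\VV(f)$, for $f:Y\to\hS_n$ and
$n\in\Z$, have no common kernel. As they preserve degrees, it suffices to
consider a non-zero $y\in\VV^n(Y)$. By definition of $\V$ there is
$N:Y\sqcup\hS_{-n}\to\emptyset$ with $N\circ y\neq0$. Compose $N$ with an
isomorphism $\emptyset\cong\hS_n\sqcup\hS_{-n}$. Since $-\sqcup\hS_{-n}$ is an
equivalence, the result has the form $f\sqcup\Id$ with $f:Y\to\hS_n$. Then
$\VV(f)(y)\neq0$, as claimed.

Now suppose that $\Pac_{X,Y}(z)=0$. By naturality and Step~1, we have
$(\Id\otimes\VV(f))(z)=0$ for all $n$ and all $f:Y\to\hS_n$. By the claim,
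$z=0$.
\end{proof}

\appendix
\section{The encircling formula}

The following identity was used in Lemma~\ref{L:cut}. It is the case of equal
colors in \cite[Lemma A.4]{BCGP}, and the argument with the $R$-matrix is taken
from there. We obtain the handle slide it requires from Theorem~\ref{T:CGP}.

\begin{lemma}\label{L:encircle}
Let $b\in\Cp$, $\beta\in\C\setminus\Z$ and $W=V_b\otimes V_b^*$. Let
$f\in\End_\cat(W)$ be given by two antiparallel strands encircled by a
$0$-framed unknot colored by $\Omega_\beta$. Let $e\in\End_\cat(W)$ be a cap
followed by a cup. Then $f=r^3\qd(b)^{-1}e$.
\end{lemma}
\begin{proof}
Let $U$ be a module of degree $0$. We first show that
\begin{equation}\label{E:transparent}
c_{W,U}\circ(f\otimes\Id_U)=c_{U,W}^{-1}\circ(f\otimes\Id_U).
\end{equation}
Close the two tangles with the same coupon. We obtain computable
presentations of two graphs in $S^2\times S^1$, which are isotopic by a slide of
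the $U$-strand over the unknot. As $U$ has degree $0$, the slide does not
change the degree $\beta$. By Theorem~\ref{T:CGP} the two presentations have
the same invariant $F'$. Now use duality to view the difference of the two sides
of \eqref{E:transparent} as a morphism with target $V_b$. If it were non-zero it
would have a section, because $V_b$ is simple and projective. Closing with this
section would give a difference $\qd(b)\neq0$. This proves
\eqref{E:transparent}.

Let $y$ be a non-zero weight vector in the image of $f$, and let $v\in U$ have
weight $\nu$. By \eqref{E:transparent}, the flip of $R(y\otimes v)$ equals
$R^{-1}(v\otimes y)$. Using (F1), compare the terms whose first factor has
weight $\nu-2$, and then those where it has weight $\nu+2$. We get
$$\sF v\otimes\sE y=0\qquad\text{and}\qquad\sE v\otimes\sF y=0.$$
Take $U=W$, on which neither $\sE$ nor $\sF$ acts by zero. It follows that
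$\sE y=\sF y=0$, so $\C y$ is a submodule of $W$. Its inclusion corresponds by
duality to a non-zero morphism $\C y\otimes V_b\to V_b$. This morphism is onto,
hence bijective, and comparing highest weights shows that $y$ has weight $0$.

Thus the image of $f$ consists of invariant vectors. By Schur's lemma,
$\Hom_\cat(\C,W)$ is spanned by the cup and $\Hom_\cat(W,\C)$ by the cap. Hence
$f$ is a multiple of $e$. The closure of $f$ is $O_\beta(b,b)$, with invariant
$r^3$ by \eqref{E:sum}. The closure of $e$ is an unknot, with invariant
$\qd(b)$. This gives the constant.
\end{proof}

\end{document}
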